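\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bi}{\mathbf i}
\newcommand{\bp}{\mathbf p}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\begin{document}

\title{Verma Bases for All Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Verma basis of the maximal integrable highest weight module of an arbitrary Kac--Moody algebra, symmetrizable or not. This is a basis of monomials in the Chevalley generators in which each exponent runs from zero to a bound depending only on the highest weight and the preceding exponents. As an application we give a formula for the bounds for every finite--dimensional simple Lie algebra and every reduced word.
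\end{abstract}

\maketitle

\section{\bf Introduction}

In [LMNP], Li, Moody, Nicolescu and Patera, following an idea of Verma, described bases of an irreducible module $V(\lambda)$ of a simple Lie algebra that have the form
\[
F_{i_N}^{a_N}\cdots F_{i_2}^{a_2}F_{i_1}^{a_1}v_\lambda,\qquad
0\le a_k\le u_k(\lambda;a_1,\dots,a_{k-1}).
\]
Here $(i_1,\dots,i_N)$ is a reduced word for the longest element of the Weyl group and $u_k$ is the integer part of a minimum of linear forms. These are called Verma bases. They were given for the types $A_n$ and $G_2$, for $B_n,C_n,D_n$ with $n\le 6$, and for Kac--Moody algebras of rank two. Type $A_n$ was treated again in [RS]. This leaves the question whether Verma bases exist in the remaining types.

For symmetrizable Kac--Moody algebras much is known about monomial bases of other shapes. Integral monomial bases were obtained by lexicographic unitriangularity in [Li] and, in finite type, in [CX]. The embedding of Kashiwara [K] identifies the crystal of $V(\lambda)$ with a set of integer sequences [NZ, N]. The monomials with these exponents form a basis, as one sees from the canonical basis or from the valuation of Fujita and Naito [FN]. In finite type the set is described by inequalities in [BZ, H]. For special words in the classical types and $G_2$, Fujita [F] showed that it is built one coordinate at a time by the operators of Kiritchenko [Ki].

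Without symmetrizability there is no quantum group to supply a canonical basis. The character of the maximal integrable module is known by the work of Kumar [Ku] and Mathieu [M], and there is a combinatorial path model [JL]. We know of no earlier construction of a basis.

In this paper we construct Verma bases for every generalized Cartan matrix and every word. They are defined over $\Z$ and are compatible with the Demazure modules along the word. The bounds come from an elementary recursion, in which the coordinate boxes of [Ki, F] are replaced by segments of broken lines. In the symmetrizable case our set of exponents is the set of [N], and what is new is its nested shape and the recursion. In the other cases the basis property is new as well.

The monomials are shown to be unitriangular against the characters of the simple modules of ungraded quiver Hecke algebras [KL1, KL2, R]. For symmetrizable matrices the crystal of these modules was determined by Lauda and Vazirani [LV]. We prove what we need without a grading. We use the cokernel of an intertwiner, an idea of Kang and Kashiwara [KK], followed by linear algebra in the spirit of perfect bases [BK, BKK].

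\section{Preliminaries}

Let $(c_{ij})_{i,j\in I}$ be any generalized Cartan matrix. Let $\g$ be the complex Kac--Moody algebra defined by the Chevalley and Serre relations, as in [Ku]. It has generators $E_i,F_i$, simple roots $\alpha_i$ and coroots $h_i$, with $\langle h_i,\alpha_j\rangle=c_{ij}$. Let $U^-$ be the subalgebra of $U(\g)$ generated by the $F_i$. It is presented by the Serre relations. Let $U^-_\Z$ be the subring generated by the elements $F_i^{(n)}=F_i^n/n!$.

For a dominant integral weight $\lambda$ put $\lambda_i=\langle h_i,\lambda\rangle$, and let
\[
V(\lambda)=U^-v_\lambda\cong U^-\Big/\sum_iU^-F_i^{\lambda_i+1}
\]
be the maximal integrable module of highest weight $\lambda$. It is irreducible when the matrix is symmetrizable.

Fix a sequence $\bi=(i_1,i_2,\dots)$ in which every element of $I$ occurs infinitely often. Any finite word is the beginning of such a sequence. Let $\N^\infty\subset\Z^\infty$ be the sets of finitely supported sequences, with unit vectors $\delta_l$. We regard $\Z^k$ as a subset of $\Z^\infty$ by adding zeros. Write $\bc>\ba$ if $c_l>a_l$ at the first place where the two sequences differ. Set
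\[
F_\ba=\cdots F_{i_2}^{(a_2)}F_{i_1}^{(a_1)}\quad(\ba\in\N^\infty),\qquad
\wt\ba=\lambda-\sum_la_l\alpha_{i_l}\quad(\ba\in\Z^\infty).
\]
Let $V_k(\lambda)$ be the span of the $F_\ba v_\lambda$ with $\ba\in\N^k$. The union of these spaces is $V(\lambda)$. If $w=s_{i_k}\cdots s_{i_1}$ is reduced, then $V_k(\lambda)$ is the Demazure module of $w$. Put $D_i\xi=(\xi-e^{-\alpha_i}s_i\xi)/(1-e^{-\alpha_i})$.

\begin{prop}[{[Ku, Theorem 8.2.9], [M]}]\label{character}
The character of $V_k(\lambda)$ is $D_{i_k}\cdots D_{i_1}e^\lambda$.
\end{prop}

Words that are not reduced cause no difficulty here. If $s_iw<w$, the Demazure module of $w$ is stable under $F_i$ and its character is fixed by $D_i$.

For $\ba\in\Z^\infty$ define, as in [NZ],
\[
\sigma_l(\ba)=a_l+\sum_{m>l}c_{i_li_m}a_m,\qquad
\ve_i(\ba)=\max\{\sigma_l(\ba):i_l=i\}\ge0.
\]
Let $\tf_i\ba=\ba+\delta_l$, where $l$ is the first place at which this maximum is attained. If $\ve_i(\ba)>0$, let $\te_i\ba=\ba-\delta_l$, where $l$ is the last such place. Adding $\delta_l$ raises $\sigma_l$ by $1$. At the other places $l'$ with $i_{l'}=i_l$, it raises $\sigma_{l'}$ by $2$ if $l'<l$ and leaves it unchanged if $l'>l$. Hence $\tf_i$ raises $\ve_i$ by $1$, and $\te_i$ is its inverse.

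Let $\Sigma(\lambda)$ be the smallest subset of $\N^\infty$ that contains $0$, and that contains $\tf_i\ba$ whenever it contains $\ba$ and $\ve_i(\ba)+\langle h_i,\wt\ba\rangle>0$. In the symmetrizable case this is the image of the crystal of $V(\lambda)$ under the Kashiwara embedding. That is, it is the set of string parameters of those $b\in B(\infty)$ with $\ve_j(b)\le\lambda_j$ for all $j$; see [K, NZ, N].

Suppose for the moment that $\g$ is finite--dimensional and that $(i_1,\dots,i_N)$ is a reduced word for the longest element $w_0$. Consider the fundamental module of highest weight $\omega_j^\vee$ of the Langlands dual algebra, with raising operators $E_i^\vee$. A \emph{trail} from $\gamma_0$ to $\gamma_N$ is a sequence of weights $\pi=(\gamma_0,\dots,\gamma_N)$ with $\gamma_{l-1}-\gamma_l=m_lh_{i_l}$, $m_l\in\N$, such that $(E_{i_1}^\vee)^{m_1}\cdots(E_{i_N}^\vee)^{m_N}$ is nonzero on the weight space of weight $\gamma_N$. Put
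\[
d_l(\pi)=\tfrac12\langle\gamma_{l-1}+\gamma_l,\alpha_{i_l}\rangle .
\]
Let $\Pi$ consist, for all $j\in I$, of the trails from $\omega_j^\vee$ to $w_0s_j\omega_j^\vee$, for which we set $\lambda_\pi=0$, and the trails from $s_j\omega_j^\vee$ to $w_0\omega_j^\vee$, for which we set $\lambda_\pi=\lambda_j$.

\begin{prop}[{[BZ, Theorems 3.9 and 3.10]}]\label{trails}
In this situation $\Sigma(\lambda)$ is the set of $\ba\in\Z^N$ such that $\lambda_\pi+\sum_ld_l(\pi)a_l\ge0$ for all $\pi\in\Pi$.
\end{prop}

We return to an arbitrary matrix. Put $Q_{ii}=0$, $Q_{ij}=1$ if $c_{ij}=0$, and $Q_{ij}(u,v)=u^{-c_{ij}}+v^{-c_{ji}}$ if $c_{ij}<0$. Let $\beta$ be a sum of $m$ simple roots. The quiver Hecke algebra $R(\beta)$ is the $\C$--algebra generated by $x_1,\dots,x_m$, $\tau_1,\dots,\tau_{m-1}$, and orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in I^m$ with $\sum_p\alpha_{\nu_p}=\beta$. The $x_p$ commute with each other and with the $e(\nu)$, and
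\begin{gather*}
\tau_pe(\nu)=e(s_p\nu)\tau_p,\qquad \tau_p\tau_q=\tau_q\tau_p\quad(|p-q|>1),\\
\tau_p^2e(\nu)=Q_{\nu_p\nu_{p+1}}(x_p,x_{p+1})e(\nu),\\
(\tau_px_q-x_{s_p(q)}\tau_p)e(\nu)=\delta_{\nu_p,\nu_{p+1}}(\delta_{q,p+1}-\delta_{q,p})e(\nu),\\
(\tau_{p+1}\tau_p\tau_{p+1}-\tau_p\tau_{p+1}\tau_p)e(\nu)
=\delta_{\nu_p,\nu_{p+2}}\frac{Q(x_p,x_{p+1})-Q(x_{p+2},x_{p+1})}{x_p-x_{p+2}}e(\nu).
\end{gather*}
Here $s_p=(p,p+1)$, and $Q=Q_{\nu_p\nu_{p+1}}$ in the last line. Induction from $R(\beta)\otimes R(\gamma)$ to $R(\beta+\gamma)$ is written $M\circ N$. Define $\varphi_p$ by
\[
\varphi_pe(\nu)=\begin{cases}(\tau_p(x_p-x_{p+1})+1)e(\nu)&\text{if }\nu_p=\nu_{p+1},\\
\tau_pe(\nu)&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{klr}
\begin{enumerate}
\item[(i)] Fix a reduced word for each permutation $w$ and let $\tau_w$ be the corresponding product. The elements $\tau_wx_1^{n_1}\cdots x_m^{n_m}e(\nu)$ form a basis of $R(\beta)$.
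\item[(ii)] $R(n\alpha_i)$ is a matrix algebra of size $n!$ over the symmetric polynomials in $x_1,\dots,x_n$.
\item[(iii)] If $i\ne j$, $n=1-c_{ij}$ and $M$ is a finite--dimensional $R(n\alpha_i+\alpha_j)$--module, then $\sum_r(-1)^r\binom nr\dim e(i^rj\,i^{n-r})M=0$.
\item[(iv)] We have $\varphi_px_q=x_{s_p(q)}\varphi_p$ and $\tau_{p+1}\varphi_p\varphi_{p+1}=\varphi_p\varphi_{p+1}\tau_p$. If $\nu_p=\nu_{p+1}$, then $\varphi_p^2e(\nu)=e(\nu)$.
\end{enumerate}
\end{prop}

Part (i) is [R, Theorem 3.7], which assumes only that $Q_{ij}(u,v)=Q_{ji}(v,u)$. For (ii) see [KL1, \S2.2], for (iii) the categorified Serre relations of [KL2], and for (iv) [KKK, \S1.3]. The last three references assume symmetrizability, but this is no restriction. Parts (ii) and (iii) involve at most two indices, and a matrix of rank at most two is symmetrizable. Part (iv) concerns three consecutive letters of $\nu$, and it is immediate from the relations if these are distinct.

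\section{Verma bases}

We first define the bounds. Let $k\ge1$, $i=i_k$ and $L=\{l<k:i_l=i\}$. For $\ba\in\Z^{k-1}$ put $h(\ba)=\langle h_i,\wt\ba\rangle$. If $L\ne\emptyset$, put also
\[
\eta(\ba)=\max_{l\in L}\sigma_l(\ba),\qquad T\ba=\ba-\delta_l,
\]
where $l$ is the last element of $L$ at which the maximum is attained. Unlike $\ve_i$, the function $\eta$ can be negative. By the computation made for $\te_i$ and $\tf_i$, the map $T$ is a bijection of $\Z^{k-1}$ that lowers $\eta$ by $1$ and raises $h$ by $2$. Its inverse adds $1$ at the first element of $L$ where the maximum is attained. We call the orbits of $T$ \emph{lines}.

Define finite sets $P_k=P_k(\lambda)\subset\N^k$ recursively, starting from $P_0=\{0\}$. For $\ba\in P_{k-1}$ let
\[
u_k(\ba)=\begin{cases}h(\ba)&\text{if }L=\emptyset,\\
\max\{-\eta(\bb):\bb\in P_{k-1}\text{ is on the line through }\ba\}&\text{if }L\ne\emptyset,\end{cases}
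\]
and set
\[
P_k=\{(\ba,t):\ba\in P_{k-1},\ 0\le t\le u_k(\ba)\}.
\]

\begin{thm}\label{main}
For every generalized Cartan matrix, every sequence $\bi$ and every dominant integral weight $\lambda$, the following hold.
\begin{enumerate}
\item[(i)] The function $u_k$ is nonnegative on $P_{k-1}$. The vectors
\[
F_{i_k}^{(a_k)}\cdots F_{i_1}^{(a_1)}v_\lambda,\qquad 0\le a_l\le u_l(a_1,\dots,a_{l-1})\quad(1\le l\le k),
\]
form a basis of $V_k(\lambda)$ and a $\Z$--basis of $V_k(\lambda)\cap U^-_\Z v_\lambda$. Their union over all $k$ is a basis of $V(\lambda)$.
\item[(ii)] There is a finite set $\Phi_k$ of rational linear forms in $(\lambda_j)_{j\in I}$ and $a_1,\dots,a_{k-1}$, independent of $\lambda$, such that $u_k=\min_{\phi\in\Phi_k}\lfloor\phi\rfloor$ on $P_{k-1}$.
\item[(iii)] $\bigcup_kP_k=\Sigma(\lambda)$.
\end{enumerate}
\end{thm}

Before proving this, we use it to write down the bounds for the simple Lie algebras, including $F_4$, $E_6$, $E_7$ and $E_8$.

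\begin{thm}\label{finite}
Let $\g$ be finite--dimensional and let $(i_1,\dots,i_N)$ be any reduced word for $w_0$. Then $V(\lambda)$ has the Verma basis $F_{i_N}^{(a_N)}\cdots F_{i_1}^{(a_1)}v_\lambda$, where
\[
0\le a_k\le\min_{\pi\in\Pi,\ d_k(\pi)<0}
\left\lfloor\frac{\lambda_\pi+\sum_{l<k}d_l(\pi)a_l}{-d_k(\pi)}\right\rfloor
\qquad(1\le k\le N).
\]
\end{thm}

\begin{proof}
By Theorem \ref{main}(i) and (iii) we have $P_k=\Sigma(\lambda)\cap\N^k$, and $P_N=\Sigma(\lambda)$ by Proposition \ref{trails}. Let $\ba\in P_{k-1}$ and $t\ge0$. Since $\ba$ satisfies all the inequalities of that proposition, $(\ba,t)$ satisfies those with $d_k(\pi)\ge0$. The remaining inequalities say that $t$ is at most the displayed minimum. This minimum is therefore $u_k(\ba)$.
\end{proof}

The proof of Theorem \ref{main} rests on the following lemma.

\begin{lem}\label{key}
There are sets $S(\lambda)\subset\N^\infty$, containing $0$, with these properties.
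\begin{enumerate}
\item[(a)] For each $\ba\in S(\lambda)$ there is a linear form $\xi_\ba$ on $V(\lambda)$, integral on $U^-_\Z v_\lambda$, with $\xi_\ba(F_\ba v_\lambda)=1$ and $\xi_\ba(F_\bc v_\lambda)=0$ for $\bc>\ba$.
\item[(b)] If $a_k$ is the last nonzero entry of $\ba\in S(\lambda)$, then $\ba-\delta_k\in S(\lambda)$.
\item[(c)] Let $\ba\in S(\lambda)$. If $\ve_i(\ba)>0$, then $\te_i\ba\in S(\lambda)$. If $\ve_i(\ba)=0$ and $r\ge0$, then $\tf_i^r\ba\in S(\lambda)$ if and only if $r\le\langle h_i,\wt\ba\rangle$.
\item[(d)] $S(\lambda)+S(\mu)\subset S(\lambda+\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}, given Lemma \ref{key}]
Write $S=S(\lambda)$. We show by induction on $k$ that $u_k\ge0$, that $S\cap\N^k=P_k$, and that
\begin{equation}\label{count}
\sum_{\ba\in P_k}e^{\wt\ba}=D_{i_k}\sum_{\ba\in P_{k-1}}e^{\wt\ba}.
\end{equation}
Let $i=i_k$. By (b), if $(\ba,t)\in S\cap\N^k$ then $\ba\in P_{k-1}$.

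Suppose that $L=\emptyset$. For $\ba\in P_{k-1}$ we have $\ve_i(\ba)=0$ and $\tf_i^t\ba=(\ba,t)$. All three assertions follow from (c).

Suppose that $L\ne\emptyset$, and consider a line that meets $P_{k-1}$. For $e\in\Z$ let $\bp_e$ be its point with $\eta(\bp_e)=e$. Then $h(\bp_e)=n-2e$ for a constant $n$. For $t\ge0$ the definitions give $\ve_i(\bp_e,t)=\max(e+2t,t)$ and
\begin{equation}\label{rule}
\tf_i(\bp_e,t)=\begin{cases}(\bp_{e+1},t)&\text{if }e+t\ge0,\\ (\bp_e,t+1)&\text{if }e+t<0.\end{cases}
\end{equation}
Let $-g$ be the least $e$ with $\bp_e\in P_{k-1}$, so that $u_k=g$ on this line. If $e>0$ then $\te_i\bp_e=\bp_{e-1}$, so (c) shows that $g\ge0$. We claim that
\begin{equation}\label{rectangle}
(\bp_e,t)\in S\iff -g\le e\le n\ \text{ and }\ 0\le t\le g.
\end{equation}

First we show that $\ba=\bp_e\in P_{k-1}$ implies $e\le n$. Let $l=\min L$. By (b) and (a), the vector $F_{(a_1,\dots,a_l)}v_\lambda$ is nonzero. The vector $F_{(a_1,\dots,a_{l-1})}v_\lambda$ is killed by $E_i$. Since $V(\lambda)$ is integrable,
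\[
0\le\lambda_i-\sum_{m<l}c_{i\,i_m}a_m-a_l=h(\ba)+\sigma_l(\ba)\le h(\ba)+\eta(\ba)=n-e .
\]
In particular $n+g\ge0$.

Now $\ve_i(\bp_{-g})=0$ and $h(\bp_{-g})=n+2g$. By (c) we may apply $\tf_i$ to $\bp_{-g}$ up to $n+2g$ times without leaving $S$. By \eqref{rule} the first $g$ steps lead to $(\bp_{-g},g)$, and the others run through the points $(\bp_e,g)$ with $e\le n$. By (b), the whole rectangle in \eqref{rectangle} lies in $S$.

Conversely, let $(\bp_e,t)\in S$. Then $\bp_e\in P_{k-1}$, so $-g\le e\le n$. If $t>g$, then $e+t>0$ and $\te_i^{\,e+t}(\bp_e,t)=(\bp_{-t},t)$ lies in $S$. Hence $\bp_{-t}\in P_{k-1}$, against the choice of $g$. This proves \eqref{rectangle}, and with it $S\cap\N^k=P_k$.

Let $\xi$ be the sum of the $e^{\wt\ba}$ over the segment $\bp_{-g},\dots,\bp_n$. The values of $h$ on this segment are $n+2g,n+2g-2,\dots,-n$, so $s_i\xi=e^{-g\alpha_i}\xi$. Therefore
\[
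D_i\xi=(1+e^{-\alpha_i}+\cdots+e^{-g\alpha_i})\xi .
\]
Summing over the lines gives \eqref{count} and completes the induction.

\smallskip
(i) By (a), the matrix $(\xi_\ba(F_\bc v_\lambda))_{\ba,\bc\in P_k}$ is unitriangular with integer entries. So the vectors $F_\bc v_\lambda$, $\bc\in P_k$, are linearly independent. By \eqref{count} and Proposition \ref{character}, their number is $\dim V_k(\lambda)$, so they form a basis. The forms $\xi_\ba$ are integral on $U^-_\Z v_\lambda$ and the matrix is invertible over $\Z$. Hence an element of $V_k(\lambda)\cap U^-_\Z v_\lambda$ has integer coordinates in this basis.

\smallskip
(iii) By (c), for $\ba\in S$ we have $\tf_i\ba\in S$ if and only if $\ve_i(\ba)+\langle h_i,\wt\ba\rangle>0$. Thus $\Sigma(\lambda)\subset S$. If $a_k$ is the last nonzero entry of $\ba\in S$, then $\ve_{i_k}(\ba)>0$ and $\te_{i_k}\ba\in S$. Induction on $\sum a_l$ gives $S\subset\Sigma(\lambda)$.

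\smallskip
(ii) Let $\Gamma_k\subset\Z^I\times\Z^k$ be the set of pairs $((\lambda_j),\ba)$ with $\lambda$ dominant and $\ba\in P_k(\lambda)$. We claim that $\Gamma_k$ is the set of lattice points of a finite union $C_k$ of rational polyhedral cones. This is clear for $k=0$, and the inductive step is clear if $L=\emptyset$. Otherwise let $\ba=\bp_e\in\Z^{k-1}$ and put $\ba'=\bp_{\min(e,-t)}$. By \eqref{rectangle},
\begin{equation}\label{test}
(\ba,t)\in P_k\iff t\ge0,\quad h(\ba)+\eta(\ba)\ge0,\quad \ba'\in P_{k-1}.
\end{equation}

For $l\in L$ let $m_l$ be the maximum of $\sigma_{l'}(\ba)$ over $l'\in L$, $l'\ge l$. When $T$ is applied repeatedly to $\ba$, the places at which it acts increase weakly. They are $\ge l$ exactly from the moment when $\eta$ has fallen to $m_l$. So in passing from $\ba$ to $\ba'$, the total amount subtracted at the places $\ge l$ is $\max(0,m_l+t)$. Thus $\ba'$ is a continuous, homogeneous, piecewise linear function of $(\ba,t)$ with integer coefficients. The claim now follows from \eqref{test}.

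By (d), $\Gamma_k$ is closed under addition. Since the rational points of $C_k$ are dense in it, $C_k$ is convex. It is therefore a rational polyhedral cone, defined by finitely many integral inequalities $\psi(\lambda,\ba)\ge dt$. If $\ba\in P_{k-1}$, they all hold at $t=0$, so those with $d\le0$ hold for all $t\ge0$. We may take for $\Phi_k$ the set of forms $\psi/d$ with $d>0$.
\end{proof}

It is now enough to construct the sets $S(\lambda)$. From here on, a \emph{module} is a finite--dimensional $R(\beta)$--module $M$ on which the $x_p$ are nilpotent, and we put $\wt M=-\beta$. This class is closed under induction and restriction. By Proposition \ref{klr}(ii) there is one simple module $L(i^n)$ of weight $-n\alpha_i$, and it has dimension $n!$.

The character of $M$ is the linear form on $U^-$, supported in weight $-\beta$, given by
\[
\chi_M(F_{\nu_m}\cdots F_{\nu_1})=\dim e(\nu)M .
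\]
It is well defined by Proposition \ref{klr}(iii), applied to blocks of consecutive letters. It is integral on $U^-_\Z$ by Proposition \ref{klr}(ii).

The graded dual of $U^-$ is a commutative algebra under the shuffle product, and $\chi_{M\circ N}=\chi_M\chi_N$ by Proposition \ref{klr}(i). It carries the locally nilpotent derivations
\[
(\partial_i\chi)(u)=\chi(F_iu),\qquad(\partial_i^*\chi)(u)=\chi(uF_i),
\]
and $\partial_i$ commutes with $\partial_j^*$. Let $A$ be the span of all characters. It is a subalgebra. It is stable under $\partial_i$ and $\partial_i^*$, since these come from restriction. For $\chi\ne0$, let $\ve_i(\chi)$ be the largest $n$ with $\partial_i^n\chi\ne0$, and define $\ve_i^*(\chi)$ in the same way from $\partial_i^*$. We write $\ve_i(M)$ and $\ve_i^*(M)$ when $\chi=\chi_M$.

The next lemma is standard, see [KL1, \S3.2]. We recall the proof to show that no grading is needed.

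\begin{lem}\label{top}
There is a bijection $M\mapsto(t_iM,\ve_i(M))$ from the simple modules to the pairs $(N,n)$ with $N$ simple, $\ve_i(N)=0$ and $n\in\N$. It satisfies $\partial_i^n\chi_M=n!\,\chi_{t_iM}$ for $n=\ve_i(M)$. There is a bijection $M\mapsto(t_i^*M,\ve_i^*(M))$ with the same properties for $\partial_i^*$.
\end{lem}

\begin{proof}
Let $\Delta$ be the exact functor that takes the sum of the spaces $e(\nu)M$ over the words ending in $i^n$. If $\ve_i(N)=0$, then $\Delta(N\circ L(i^n))=N\otimes L(i^n)$ by Proposition \ref{klr}(i). This is simple and generates $N\circ L(i^n)$, so $\Delta$ kills every proper submodule. Hence $N\circ L(i^n)$ has a unique simple quotient $M$, and $\Delta M=N\otimes L(i^n)$, $\ve_i(M)=n$.

Conversely, let $M$ be simple with $\ve_i(M)=n$. A simple submodule of $\Delta M$ has the form $N\otimes L(i^n)$ with $\ve_i(N)=0$. By adjunction $M$ is a quotient of $N\circ L(i^n)$. For the starred statement use the beginnings of words.
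\end{proof}

For simple $M$, let $\tf_iM$ be the simple module that corresponds to $(t_iM,\ve_i(M)+1)$. Define $\Psi(M)=\ba$ by
\[
M_0=M,\qquad a_l=\ve_{i_l}^*(M_{l-1}),\qquad M_l=t_{i_l}^*M_{l-1}.
\]
Every index occurs infinitely often in $\bi$, so $M_l$ is the trivial $R(0)$--module for large $l$. Hence $\ba\in\N^\infty$, and $\Psi$ is injective by Lemma \ref{top}. The same lemma gives $\chi_M(uF_{(a_1,\dots,a_l)})=\chi_{M_l}(u)$ for $u\in U^-$. Therefore
\begin{equation}\label{triangular}
\chi_M(F_\ba)=1,\qquad
\chi_M\bigl(U^-F_{(a_1,\dots,a_{l-1},a_l+1)}\bigr)=0\quad(l\ge1).
\end{equation}
In particular $\chi_M(F_\bc)=0$ for $\bc>\ba$, so the simple characters form a basis of $A$. Moreover,
\begin{equation}\label{compatible}
\text{if $\chi_M$ occurs in $\chi\in A$, then $\ve_i(M)\le\ve_i(\chi)$ and $\ve_i^*(M)\le\ve_i^*(\chi)$.}
\end{equation}
Indeed, let $n$ be the largest value of $\ve_i$ on the constituents of $\chi$. By Lemma \ref{top}, $\partial_i^n\chi$ is a nontrivial combination of distinct simple characters, so it is nonzero. The starred case is the same.

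Identify $U^-$ with the Verma module of highest weight $0$, so that $E_i$ acts on $U^-$. The transpose $\iota_i$ of $E_i$ is given on words $\mu$ by
\[
(\iota_i\chi)(\mu)=-\sum_{p:\,\mu_p=i}\Bigl(\sum_{q<p}c_{i\mu_q}\Bigr)\chi(\mu^p).
\]
Here $\mu^p$ is $\mu$ with its $p$-th letter deleted, and a word $\nu$ stands for $\cdots F_{\nu_2}F_{\nu_1}$.

\begin{lem}\label{insertion}
The algebra $A$ is stable under $\iota_i$.
\end{lem}

\begin{proof}
Let $M$ be a module of weight $-\beta$, where $\beta$ is a sum of $m$ simple roots, $b$ of which equal $\alpha_i$. Let $L_z=\C[[z]]$, on which $R(\alpha_i)$ acts by $x_1=z$. Put $\Lambda=M\circ L_z$ and $\Lambda'=L_z\circ M$. By Proposition \ref{klr}(i) these are free of finite rank over $\C[[z]]$, and
\begin{equation}\label{lattices}
\Lambda=\bigoplus_{p=1}^{m+1}\tau_p\cdots\tau_m(M\otimes L_z),\qquad
\Lambda'=\bigoplus_{p=1}^{m+1}\tau_{p-1}\cdots\tau_1(L_z\otimes M).
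\end{equation}
Let $\widehat M$ and $\widehat\Lambda$ be obtained from $M$ and $\Lambda$ by extending scalars to $\C((z))$. For $1\le p\le m+1$ define $\theta_p:\widehat M\to\widehat\Lambda$ by $\theta_p(u)=\varphi_p\cdots\varphi_m(u\otimes1)$.

By Proposition \ref{klr}(iv), the rule $1\otimes u\mapsto\theta_1(u)$ defines a homomorphism $\rho:\Lambda'\to\Lambda$ that is linear over $R(\beta+\alpha_i)$ and $\C[[z]]$. For the same reason $\tau_q$ preserves $\theta_p(\widehat M)$ when $p\ne q,q+1$. Let $u\in e(\nu)\widehat M$. If $\nu_q\ne i$, then
\[
\tau_q\theta_{q+1}(u)=\theta_q(u),\qquad
\tau_q\theta_q(u)=\theta_{q+1}\bigl(Q_{i\nu_q}(z,x_q)u\bigr).
\]
If $\nu_q=i$, then the definition of $\varphi_q$ and the relation $\varphi_q^2=1$ give
\[
\tau_q\theta_{q+1}(u)=\tau_q\theta_q(u)=(\theta_{q+1}-\theta_q)\bigl((z-x_q)^{-1}u\bigr).
\]
Put $y_q=Q_{i\nu_q}(z,x_q)$ in the first case and $y_q=(z-x_q)^{-1}$ in the second. By induction on the number of factors,
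\begin{align*}
\tau_p\cdots\tau_m(u\otimes1)&\in
\theta_p\Bigl(\prod_{q\ge p,\ \nu_q=i}(x_q-z)^{-1}\,u\Bigr)+\sum_{p'>p}\theta_{p'}(\widehat M),\\
\rho\bigl(\tau_{p-1}\cdots\tau_1(1\otimes u)\bigr)&\in
\theta_p\Bigl(\prod_{q<p}y_q\,u\Bigr)+\sum_{p'<p}\theta_{p'}(\widehat M).
\end{align*}

The first formula and a count of dimensions show that the $\theta_p$ identify $\widehat\Lambda$ with a direct sum of $m+1$ copies of $\widehat M$. With respect to this sum, both formulae describe block triangular matrices. The $x_q$ are nilpotent, so we may set them equal to zero when computing the determinants of the diagonal blocks.

Now take bases of $e(\mu)\Lambda'$ and $e(\mu)\Lambda$ adapted to \eqref{lattices}. The determinant of $\rho$ in these bases is the quotient of the two triangular determinants. It is nonzero, and its order in $z$ is
\begin{align*}
&\sum_{p:\,\mu_p=i}\Bigl(-\sum_{q<p,\ \mu_q\ne i}c_{i\mu_q}
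-\#\{q<p:\mu_q=i\}+\#\{q>p:\mu_q=i\}\Bigr)\chi_M(\mu^p)\\
&\qquad=\sum_{p:\,\mu_p=i}\Bigl(b-\sum_{q<p}c_{i\mu_q}\Bigr)\chi_M(\mu^p).
\end{align*}
This number is $\dim e(\mu)C$, where $C$ is the cokernel of $\rho$. The $z$--adic filtration of $C$ is finite and its layers are quotients of $M\circ L(i)$, so $C$ is a module in our sense. We have shown that $\chi_C=b\,\chi_{L(i)}\chi_M+\iota_i\chi_M$. Hence $\iota_i\chi_M\in A$.
\end{proof}

We can now see how $\tf_i$ acts on the starred data.

\begin{lem}\label{mixed}
Let $M$ be simple and $i,j\in I$. Put $m=\ve_j^*(M)$, $M'=t_j^*M$ and $n=\ve_i(M')$.
\begin{enumerate}
\item[(i)] If $j\ne i$, then $\ve_i(M)=n$, $\ve_j^*(\tf_iM)=m$ and $t_j^*\tf_iM=\tf_iM'$.
\item[(ii)] If $j=i$, put $\sigma=m-\langle h_i,\wt M'\rangle$. Then $\ve_i(M)=\max(\sigma,n)$ and
\[
\bigl(t_i^*\tf_iM,\ \ve_i^*(\tf_iM)\bigr)=
\begin{cases}(M',m+1)&\text{if }\sigma\ge n,\\ (\tf_iM',m)&\text{if }\sigma<n.\end{cases}
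\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every word of $M$ is a shuffle of a word of $t_iM$ with letters $i$, and every word of $t_iM$ begins a word of $M$. So $\ve_j^*(t_iM)=\ve_j^*(M)$. Likewise $\ve_i(t_j^*M)=\ve_i(M)$. As $\partial_i$ and $\partial_j^*$ commute, the simple modules $t_it_j^*M$ and $t_j^*t_iM$ have the same character, so they are isomorphic. These facts, applied to $M$ and to $\tf_iM$, give (i).

(ii) Put $X=\chi_{L(i)}$ and $K=A\cap\ker\partial_i^*$. Since $\partial_i^*$ is a locally nilpotent derivation with $\partial_i^*X=1$, we have $A=K[X]$.

The elements of $K$ are linear forms on $U^-/U^-F_i$. This is a quotient of the Verma module of highest weight $0$, and it is integrable for the $\mathfrak{sl}_2$ generated by $E_i$ and $F_i$. By Lemma \ref{insertion}, $K$ is stable under the transposes $\partial_i$ and $\iota_i$. So $K$ is a direct sum of finite--dimensional $\mathfrak{sl}_2$--modules, with $\partial_i$ as the raising operator. Let $K_d$ be its space of highest weight vectors of weight $d$. We obtain an identification of vector spaces
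\[
A=\bigoplus_{d\ge0}A_d,\qquad A_d=\{f\in K_d\otimes\C[X,Y]:\deg_Yf\le d\},
\]
under which $\partial_i^*=\partial/\partial X$ and $\partial_i=\partial/\partial X+\partial/\partial Y$. A nonzero homogeneous $f$ of degree $D$ has $\ve_i(f)\le D-r$ if and only if $(X-Y)^r$ divides $f$.

Let $N=t_iM'$ and $d=\langle h_i,\wt N\rangle$, so that $\sigma=m+2n-d$. We have
\[
\chi_{M'}=\sum_{s=0}^n\kappa_sY^{n-s},\qquad
\chi_M=\chi_{M'}X^m+(\text{terms of lower degree in }X),
\]
where $\kappa_s\in K_{d-2s}$ and $\kappa_0=\chi_N$. If $\kappa_s\ne0$, then $s\le d-n$. In particular $n\le d$. Put $r=\min(m,d-n)$. We claim that
\begin{equation}\label{claim}
\ve_i(M)=m+n-r,\qquad\ve_i^*(t_iM)=r,\qquad t_i^*t_iM=N.
\end{equation}

Put $r_s=\min(m,d-n-s)$ and consider
\[
\zeta=\sum_{s:\,\kappa_s\ne0}\kappa_s\,Y^{n-s}X^{m-r_s}(X-Y)^{r_s}\in A .
\]
Since $r_s+s\ge r$, we have $\ve_i(\zeta)\le m+n-r$. The difference $\zeta-\chi_M$ has degree less than $m$ in $X$, so by \eqref{compatible} it does not involve $\chi_M$. Thus $\chi_M$ occurs in $\zeta$, and \eqref{compatible} gives
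\begin{equation}\label{upper}
\ve_i(M)\le m+n-r .
\end{equation}

For $s\in\Z$ let $f_s$ be the component of $\chi_M$ in $A_{d+2s}$. It is homogeneous of degree $m+n+s$. Let $s\ge0$. Then $f_s$ is divisible by $(X-Y)^{r+s}$, by \eqref{upper}. It is divisible by $X^{\max(0,\,m-r-s)}$, because $\deg_Yf_s\le d+2s$ and $m-r=\max(0,m+n-d)$.

If $s>0$, then $\deg_Xf_s<m$, so $f_s$ is also divisible by $Y^{n+s+1}$. The degrees of the three divisors add up to more than $m+n+s$, so $f_s=0$. If $s=0$, then $f_0$ is divisible by $Y^n$, and the degrees add up to $m+n$. Comparing the coefficients of $X^m$ gives
\[
f_0=\chi_N\,Y^nX^{m-r}(X-Y)^r .
\]
It follows that
\[
\frac{\partial_i^{\,m+n-r}\chi_M}{(m+n-r)!}=\chi_N(X-Y)^r+(\text{terms of total degree less than }r).
\]
Together with \eqref{upper}, this proves \eqref{claim}. The first equation there says that $\ve_i(M)=\max(\sigma,n)$.

Let $m^+,n^+,N^+$ be the corresponding data for $\tf_iM$. Since $t_i\tf_iM=t_iM$, \eqref{claim} gives
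\[
N^+=N,\qquad\min(m^+,d-n^+)=r,\qquad m^++n^+=m+n+1 .
\]
If $m+n<d$, that is if $\sigma<n$, the only solution is $(m^+,n^+)=(m,n+1)$. Otherwise the only solution is $(m+1,n)$. By Lemma \ref{top} the module $t_i^*\tf_iM$ is determined by $(N^+,n^+)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $B(\lambda)$ be the set of simple modules with $\ve_j^*(M)\le\lambda_j$ for all $j$, and put $S(\lambda)=\Psi(B(\lambda))$.

(a) If $M\in B(\lambda)$, then $\chi_M$ factors through $V(\lambda)$. By \eqref{triangular} we may take $\xi_{\Psi(M)}=\chi_M$.

(b) For $0\ne\chi\in A$, call the largest $\bc$ with $\chi(F_\bc)\ne0$ the leading exponent of $\chi$. By \eqref{triangular} it exists and is the largest $\Psi(M)$ among the constituents of $\chi$. By \eqref{compatible} it lies in $S(\lambda)$ if $\ve_j^*(\chi)\le\lambda_j$ for all $j$.

Let $\ba=\Psi(M)$ with $M\in B(\lambda)$, and let $a_k$ be its last nonzero entry. Put $\chi=\partial_{i_k}\chi_M$. Then $\chi(F_{\ba-\delta_k})=a_k\ne0$ and $\ve_j^*(\chi)\le\lambda_j$ for all $j$. Let $\bc>\ba-\delta_k$ have the same sum of entries as $\ba-\delta_k$. The first place where they differ is then less than $k$, so $\chi(F_\bc)=\chi_M(F_{i_k}F_\bc)=0$ by \eqref{triangular}. Thus $\ba-\delta_k$ is the leading exponent of $\chi$, and it lies in $S(\lambda)$.

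(d) The coproduct of $F_\bc$ is $\sum_{\bc'+\bc''=\bc}F_{\bc'}\otimes F_{\bc''}$, so leading exponents add under multiplication. By the Leibniz rule, $\ve_j^*(\chi\chi')\le\ve_j^*(\chi)+\ve_j^*(\chi')$. This gives (d).

(c) We first show that for all simple $M$ and all sequences $\bi$,
\begin{equation}\label{embedding}
\ve_i(M)=\ve_i(\Psi(M)),\qquad\Psi(\tf_iM)=\tf_i\Psi(M).
\end{equation}
We use induction on the least $l$ such that $i_l=i$ and $\Psi(M)\in\N^{l-1}$. If $l=1$, then $M$ is trivial and $\tf_iM=L(i)$, so \eqref{embedding} holds. Otherwise apply Lemma \ref{mixed} with $j=i_1$, and apply the inductive hypothesis to $M'$ and the sequence $(i_2,i_3,\dots)$. When $i_1=i$, the number $\sigma$ of that lemma is $\sigma_1(\Psi(M))$. This proves \eqref{embedding}.

By Lemma \ref{mixed}, $\tf_i$ does not lower any $\ve_j^*$. This gives the first assertion of (c). For the second, let $M\in B(\lambda)$ with $\ve_i(M)=0$. In the notation of the proof of Lemma \ref{mixed}(ii) we have $n=0$, $m\le d$ and $\langle h_i,\wt M\rangle=d-2m$. The first $d-m$ applications of $\tf_i$ leave $\ve_i^*$ unchanged, and each later one raises it by $1$. So
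\[
\ve_i^*(\tf_i^rM)=\max\bigl(m,\ r-\langle h_i,\wt M\rangle\bigr),
\]
while the other $\ve_j^*$ do not change. Therefore $\tf_i^rM\in B(\lambda)$ if and only if $r\le\langle h_i,\lambda+\wt M\rangle$. Since $\Psi$ is injective and $\wt\Psi(M)=\lambda+\wt M$, this proves (c).
\end{proof}

This completes the proof of Theorem \ref{main}. We end by carrying out the recursion in two examples.

Let $c_{12}=-1$, $c_{21}=-2$ and $\bi=(1,2,1,2,\dots)$. Then $u_1=\lambda_1$ and $u_2=\lambda_2+2a_1$. For $k=3$, a line is obtained by varying $a_1$, and $\eta=a_1-a_2$. The least value of $a_1$ on this line within $P_2$ is $\max(0,\lceil(a_2-\lambda_2)/2\rceil)$. For $k=4$ we vary $a_2$, and $\eta=a_2-2a_3$. The least value of $a_2$ is $\max(a_3,2a_3-\lambda_2)$. Hence
\[
u_3=\min\Bigl(a_2,\Bigl\lfloor\frac{\lambda_2+a_2}2\Bigr\rfloor\Bigr),\qquad u_4=\min(a_3,\lambda_2),
\]
which gives the familiar Verma basis in type $B_2$.

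Now let $c_{12}=c_{23}=c_{31}=-1$ and $c_{21}=c_{32}=c_{13}=-2$. This matrix is not symmetrizable. For $\bi=(1,2,3,1,\dots)$ we find
\[
u_1=\lambda_1,\qquad u_2=\lambda_2+2a_1,\qquad u_3=\lambda_3+a_1+2a_2 .
\]
For $k=4$ we vary $a_1$, and $\eta=a_1-a_2-2a_3$. The three lower bounds on $a_1$ in $P_3$ give
\[
u_4=\min\Bigl(a_2+2a_3,\ \Bigl\lfloor\frac{\lambda_2+a_2}2\Bigr\rfloor+2a_3,\ \lambda_3+3a_2+a_3\Bigr).
\]

\begin{thebibliography}{LMNP}

\bibitem[BKK]{BKK} P. Baumann, J. Kamnitzer and A. Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. 227 (2021).

\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals II}, Contemp. Math. 433 (2007).

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001).

\bibitem[CX]{CX} V. Chari and N. Xi, \emph{Monomial bases of quantized enveloping algebras}, Contemp. Math. 248 (1999).

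\bibitem[F]{F} N. Fujita, \emph{Polyhedral realizations of crystal bases and convex-geometric Demazure operators}, Selecta Math. 25 (2019).

\bibitem[FN]{FN} N. Fujita and S. Naito, \emph{Newton--Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases}, Math. Z. 285 (2017).

\bibitem[H]{H} A. Hoshino, \emph{Polyhedral realizations of crystal bases for quantum algebras of finite types}, J. Math. Phys. 46 (2005).

\bibitem[JL]{JL} A. Joseph and P. Lamprou, \emph{A Littelmann path model for crystals of generalized Kac--Moody algebras}, Adv. Math. 221 (2009).

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

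\bibitem[K]{K} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).

\bibitem[KL1]{KL1} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem[KL2]{KL2} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[Ki]{Ki} V. Kiritchenko, \emph{Divided difference operators on polytopes}, Adv. Stud. Pure Math. 71 (2016).

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LV]{LV} A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. 228 (2011).

\bibitem[LMNP]{LMNP} S.-P. Li, R. V. Moody, M. Nicolescu and J. Patera, \emph{Verma bases for representations of classical simple Lie algebras}, J. Math. Phys. 27 (1986).

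\bibitem[Li]{Li} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998).

\bibitem[M]{M} O. Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem[N]{N} T. Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra 219 (1999).

\bibitem[NZ]{NZ} T. Nakashima and A. Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. 131 (1997).

\bibitem[RS]{RS} K. N. Raghavan and P. Sankaran, \emph{On Verma bases for representations of $sl(n,\C)$}, J. Math. Phys. 40 (1999).

\bibitem[R]{R} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023. See also \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. 19 (2012).

\end{thebibliography}

\end{document}
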